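\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ZD}{\mathbb{ZD}}
\newcommand{\Sz}{\mathscr S}
\newcommand{\To}{\mathscr T}
\newcommand{\Cd}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\Bai}{\mathrm{Baire}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}

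\begin{document}

\title[Generic Nerves]{Generic Nerves: A Sheaf Theory for the Borel Cohomology of Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borel cohomology of an arbitrary Polish group, with coefficients in an arbitrary Polish module, is identified with a derived functor in the topos of sheaves on zero-dimensional Polish spaces. As a consequence, the comparison theorems of Wigner and of Austin and Moore hold without local compactness: Borel cohomology agrees with continuous cohomology for Fr\'echet coefficients, and with the cohomology of the classifying space for discrete coefficients. In particular, every integral cohomology class of the abstract group of homeomorphisms of a closed smooth manifold has a Borel representative. For locally compact groups, Borel cohomology is shown to agree with condensed cohomology for all Polish coefficients.
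\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our goal is to determine the cohomology of a Polish group with Borel cochains, without assuming that the group is locally compact. For locally compact groups this theory is well understood, but the proofs rely on Haar measure. They say nothing about groups of homeomorphisms or diffeomorphisms, or about the unitary group of a Hilbert space. We show that Haar measure can be replaced by a change of Grothendieck topology.

Continuous cochains are too rigid for many purposes. They do not see the extension $\Z\to\R\to\R/\Z$, and a short exact sequence of modules need not give a long exact sequence of continuous cohomology groups. George Mackey \cite{Mackey} and Calvin Moore \cite{Moore} repaired both defects by using Borel cochains. The resulting groups $H^n_\Bor(G,A)$ make sense for every Polish group $G$ and every Polish $G$-module $A$. When $G$ is locally compact, Moore proved that they form an effaceable functor, by embedding $A$ in the module of Haar measurable functions from $G$ to $A$. This allows one to argue by dimension shifting.

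Unfortunately, this module is not available for other Polish groups. One is left with the following problem.

\medskip
\noindent\textbf{Problem.} Let $G$ be an arbitrary Polish group.
\begin{itemize}
\item[i)] If $A$ is a Fr\'echet module, is $H^n_\cts(G,A)\to H^n_\Bor(G,A)$ an isomorphism?
\item[ii)] If $A$ is discrete, is $H^n_\Bor(G,A)$ the cohomology of the classifying space of $G$?
\end{itemize}
\medskip

These questions have been studied in several settings. David Wigner \cite{Wigner} obtained comparison theorems of this kind for finite-dimensional locally compact groups. Tim Austin and Moore \cite{AM} answered both questions positively for all locally compact Polish groups, and also treated locally compact, locally contractible coefficients. Again for locally compact groups, Austin \cite{Austin} found representatives of Borel classes with large sets of continuity points. The theories of Graeme Segal \cite{Segal}, Matthias Flach \cite{Flach}, and Friedrich Wagemann and Christoph Wockel \cite{WW} apply to much more general groups, but their comparison with Borel cohomology goes through the locally compact case. Beyond that case, degree one is covered by the Banach--Pettis theorem, and Lawrence Brown \cite{Brown} studied degree two by means of extensions. To the best of our knowledge, both questions have remained open in higher degrees. We answer them positively in all degrees.

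The method comes from David Carchedi's work on compactly generated stacks \cite{Car}. He fixes a class of test spaces, the compact Hausdorff spaces, and regards a family of maps as a cover when it is one over each test space. The fibrant groupoids of David Gepner and Andr\'e Henriques \cite{GH} then provide atlases along which test spaces lift globally, and not just locally. Finally, he checks that the new topology does not change the homotopy type of a stack. We follow these three steps, with zero-dimensional Polish spaces as test spaces. In the resulting topology, the nerve of $G$ may be replaced by a dense $G_\delta$ subset on which a given Borel cocycle is continuous.

Several other ingredients are borrowed. We use Ernest Michael's zero-dimensional selection theorem \cite{Michael}, and Milyutin maps as constructed by Repov\v s, Semenov and Shchepin \cite{RSS}. Coning off a cycle from a point in general position is a classical device in group homology; Nicolas Monod and Sam Nariman use it for generic relations in \cite{MN}. The approximation argument in Lemmas \ref{lem:approx} and \ref{lem:profinite} is adapted from Dustin Clausen and Peter Scholze \cite[Lecture III]{CS}.

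\subsection{Why is a Borel Homomorphism Continuous?}
The case of degree one suggests what to do in general. Let $f$ be a Borel homomorphism between Polish groups, with domain $G$. Two facts make it continuous.
\begin{enumerate}
\item The restriction of $f$ to some dense $G_\delta$ set $D\subseteq G$ is continuous.
\item If $g_k\to g$, there is a $v\in G$ such that $vg$ and all the $vg_k$ lie in $D$.
\end{enumerate}
It follows that $f(g_k)=f(v)^{-1}f(vg_k)$ converges to $f(g)$.

The first fact holds equally well for cocycles of any degree. One would like to use the second to move a whole continuous family of simplices into general position. The auxiliary point $v$ must then vary continuously with the family, and this is usually impossible, even locally. For example, there is no continuous $v:[0,1]\to\R$ such that $v(t)$ and $v(t)-t$ are always irrational. However, there is no obstruction when the parameter space is zero-dimensional. It therefore suffices to work in a topos which sees only such parameter spaces, provided that we can still compute the cohomology of ordinary spaces in it.

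\subsection{Organization and Main Results}

Section \ref{sec:groups} fixes notation and introduces generic nerves. Section \ref{sec:top} constructs the topos $\Sz$ of sheaves on zero-dimensional Polish spaces and computes the cohomology of Polish spaces in it. Section \ref{sec:derived} contains the main result.

\begin{thm}
For every Polish group $G$ and every Polish $G$-module $A$, there is a natural isomorphism
$$H^n_\Bor(G,A)\cong H^n_\Sz(G,\ul A)$$
with group cohomology in the topos $\Sz$. Baire measurable cochains give the same groups. Moreover, there are dense $G_\delta$ sets $\Omega_n\subseteq G^{n+1}$, depending only on $G$, such that the cohomology of continuous cochains on $\Omega_\bullet$ is $H^*_\Bor(G,A)$ for every $A$.
\end{thm}

(See Theorem \ref{thm:main}.)

Sections \ref{sec:cts} and \ref{sec:class} answer the two parts of the Problem.

\begin{thm}
For every Polish group $G$ and every separable Fr\'echet $G$-module $E$, the map $H^n_\cts(G,E)\to H^n_\Bor(G,E)$ is an isomorphism for all $n$. The same holds for bounded cohomology with coefficients in a separable isometric Banach module.
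\end{thm}

(See Theorems \ref{thm:frechet} and \ref{thm:bounded}.)

\begin{thm}
Let $G$ be a Polish group. Let $A$ be a Polish $G$-module which is discrete or, more generally, has an open subgroup which is the quotient of a Fr\'echet space by a discrete subgroup. Then $H^n_\Bor(G,A)$ is the cohomology of the simplicial space $BG$ with coefficients in the sheaf of continuous $A$-valued functions.
\end{thm}

(See Theorem \ref{thm:class}.)

Combined with a theorem of Thurston, this gives an automatic regularity result in every degree.

\begin{cor}
Let $M$ be a closed smooth manifold and $A$ a countable abelian group. Every $A$-valued cocycle on the abstract group $\Homeo(M)$ is cohomologous to a Borel cocycle, which is unique up to coboundaries of Borel cochains.
\end{cor}

(See Corollary \ref{cor:homeo}.)

Finally, in Section \ref{sec:cond} we return to compact test spaces.

\begin{thm}
If $G$ is a locally compact Polish group, then $H^n_\Bor(G,A)$ is the condensed group cohomology of $G$, for every Polish $G$-module $A$.
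\end{thm}

(See Theorem \ref{thm:cond}.)

\section{Polish Groups and Their Nerves}\label{sec:groups}

The facts we need about group cohomology in a topos are collected in Appendix \ref{app}. From descriptive set theory we use the following, all of which may be found in \cite{Kechris}. A $G_\delta$ subset of a Polish space is Polish. A map between Polish spaces is Baire measurable if and only if its restriction to some dense $G_\delta$ set is continuous, and Borel maps are Baire measurable. If a subset of a product of two Polish spaces is comeager, then so are comeager many of its sections (the Kuratowski--Ulam theorem).

\subsection{Cochains}
Throughout, $G$ is a Polish group. A \textbf{Polish $G$-module} is an abelian Polish group $A$ with a jointly continuous action of $G$ by automorphisms.

Let $G$ act diagonally on $E_nG=G^{n+1}$ by left translation, and let $d_i$ be the map which omits the coordinate $g_i$ of $(g_0,\dots,g_n)$. For an invariant subset $Y\subseteq G^{n+1}$, put
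$$Y/G=\{(g_1,\dots,g_n):(1,g_1,\dots,g_n)\in Y\}\subseteq G^n.$$
Then $Y\cong G\times Y/G$ as a $G$-space. In particular, $Y$ is comeager if and only if $Y/G$ is.

\begin{dfn}
An \textbf{$n$-cochain} is an equivariant map $f:G^{n+1}\to A$, and its coboundary is $df=\sum_i(-1)^i f\circ d_i$. A cochain is \textbf{Baire} if its restriction to some invariant comeager set is continuous. It is \textbf{negligible} if it vanishes on some invariant comeager set.
\end{dfn}

Thus $f$ is Baire precisely when the corresponding function on $G^n$ is Baire measurable. The maps $d_i$ are continuous and open, so both classes of cochains are stable under $d$. We obtain complexes
$$C_\cts(G,A)\subseteq C_\Bor(G,A)\subseteq C_\Bai(G,A)\subseteq C_\all(G,A)$$
of continuous, Borel, Baire and arbitrary cochains, with cohomology groups $H^n_\cts(G,A)$, $H^n_\Bor(G,A)$, and so on. The last complex computes the cohomology of the underlying abstract group $G^\delta$. We write $C_\gen(G,A)$ for the quotient of $C_\Bai(G,A)$ by the negligible cochains.

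\subsection{Generic Nerves}

\begin{dfn}
A \textbf{generic nerve} of $G$ is a sequence $\Omega$ of invariant $G_\delta$ sets $\Omega_n\subseteq G^{n+1}$, with $\Omega_0=G$, such that
\begin{itemize}
\item[i)] $d_i(\Omega_n)\subseteq\Omega_{n-1}$ for all $n\ge1$ and all $i$;
\item[ii)] for \emph{every} $\sigma\in\Omega_n$, the set $\{v\in G:(v,\sigma)\in\Omega_{n+1}\}$ is dense in $G$.
\end{itemize}
It is \textbf{thin} if each $\Omega_n/G$ is zero-dimensional.
\end{dfn}

By induction, each $\Omega_n$ is dense, hence comeager. The full nerve $EG$ is a generic nerve, and it is thin when $G$ is zero-dimensional. We write $C_\cts(\Omega,A)$, $C_\Bor(\Omega,A)$ and $C_\all(\Omega,A)$ for the complexes of continuous, Borel and arbitrary equivariant maps $\Omega_n\to A$.

\begin{lem}\label{lem:thin}
Given invariant comeager sets $D_n\subseteq G^{n+1}$ for $n\ge0$, there is a thin generic nerve $\Omega$ with $\Omega_n\subseteq D_n$ for all $n$.
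\end{lem}

\begin{proof}
Note that $D_0=G$. Removing from $G^n$ the boundaries of the members of a countable base leaves a zero-dimensional dense $G_\delta$ set. After shrinking $D_n$, we may therefore assume that $D_n/G$ is a zero-dimensional dense $G_\delta$ set.

Let $F_n\subseteq G^{n+1}$ consist of those tuples all of whose nonempty subtuples, including the tuple itself, lie in the appropriate $D_m$. This is an invariant dense $G_\delta$ set, and $d_i(F_n)\subseteq F_{n-1}$. For $\sigma\in G^{n+1}$ and $k\ge0$, put
$$F^k(\sigma)=\{w\in G^k:(w,\sigma)\in F_{n+k}\},$$
and define
$$\Omega_n=\{\sigma\in G^{n+1}: F^k(\sigma)\text{ is dense in }G^k\text{ for every }k\ge0\}.$$
This set is invariant. The condition for $k=0$ says that $\sigma\in F_n$, so $\Omega_n\subseteq D_n$ and $\Omega_n/G$ is zero-dimensional.

To see that $\Omega_n$ is a $G_\delta$ set, write $F_{n+k}$ as an intersection of open sets $O_j\subseteq G^k\times G^{n+1}$. By the Baire category theorem, $F^k(\sigma)$ is dense if and only if the section of each $O_j$ at $\sigma$ meets each nonempty basic open set $V\subseteq G^k$. For fixed $j$ and $V$, this is an open condition on $\sigma$.

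By the Kuratowski--Ulam theorem, $\Omega_0$ is nonempty. Being invariant, it is all of $G$. Condition i) holds since $F^k(\sigma)\subseteq F^k(d_i\sigma)$. For ii), let $\sigma\in\Omega_n$. For each $k$, the set $F^{k+1}(\sigma)\subseteq G^k\times G$ is a dense $G_\delta$ set, and its section at $v\in G$ is $F^k(v,\sigma)$. By the Kuratowski--Ulam theorem, for comeager many $v$ these sections are dense for all $k$ at once. For such $v$ we have $(v,\sigma)\in\Omega_{n+1}$.
\end{proof}

\begin{cor}\label{cor:colim}
The thin generic nerves are directed under reverse inclusion, and extension by zero induces isomorphisms of complexes
$$\varinjlim_\Omega C_\cts(\Omega,A)\;\cong\;\varinjlim_\Omega C_\Bor(\Omega,A)\;\cong\; C_\gen(G,A).$$
\end{cor}

\begin{proof}
Directedness follows from Lemma \ref{lem:thin}. Extension by zero commutes with $d$ up to negligible cochains, because the $\Omega_n$ are comeager and stable under faces. By Lemma \ref{lem:thin} again, a Baire cochain is continuous on some thin generic nerve, and a negligible cochain vanishes on one. This gives surjectivity and injectivity for both colimits.
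\end{proof}

\section{The Zero-Dimensional Grothendieck Topology}\label{sec:top}

We now carry out the construction of \cite[Section 3.1]{Car} for a different class of test spaces. The properties which we shall need are the following:
\begin{itemize}
\item[i)] Test spaces have no higher cohomology (Lemma \ref{lem:exact}).
\item[ii)] Every open surjection of Polish spaces is a cover (Lemma \ref{lem:lift}).
\item[iii)] Every Polish space has a cover by a test space which is a perfect map, and along which one can average (Lemmas \ref{lem:atlas} and \ref{lem:average}).
\end{itemize}

\subsection{Test Spaces and Covers}

\begin{dfn}
A \textbf{test space} is a zero-dimensional Polish space. We denote by $\ZD$ the (essentially small) category of test spaces, and by $\Sz$ the topos of sheaves on $\ZD$ for the open cover topology. For a Polish space $X$, we denote by $\ul X$ the sheaf $T\mapsto C(T,X)$.
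\end{dfn}

The category $\ZD$ has finite limits, and $X\mapsto\ul X$ preserves finite limits. We abbreviate $H^q_\Sz(\ul X,M)$ to $H^q_\Sz(X,M)$, and likewise for groups.

\begin{lem}\label{lem:exact}
An epimorphism in $\Sz$ is surjective on sections over every test space $T$. Consequently $H^q_\Sz(T,M)=0$ for all $q>0$ and all abelian sheaves $M$.
\end{lem}

\begin{proof}
A test space is Lindel\"of and has a base of clopen sets. Hence each of its open covers is refined by a countable partition into clopen sets. Local lifts over such a partition glue to a global lift.
\end{proof}

Accordingly, we call a continuous map $Y\to X$ of Polish spaces a \textbf{$\ZD$-cover} if every continuous map from a test space to $X$ lifts to $Y$. This is equivalent to $\ul Y\to\ul X$ being an epimorphism. The next lemma is a case of Michael's theorem \cite{Michael}; we include the short proof.

\begin{lem}\label{lem:lift}
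Every continuous open surjection $p:Y\to X$ of Polish spaces is a $\ZD$-cover.
\end{lem}

\begin{proof}
Fix a complete metric on $Y$ and a map $f:T\to X$ from a test space. We construct successively finer clopen partitions of $T$, together with an open set $V_P\subseteq Y$ for each piece $P$, such that $f(P)\subseteq p(V_P)$. Start with $P=T$ and $V_T=Y$. Suppose that $P$ belongs to the partition at stage $k-1$. The sets $P\cap f^{-1}(p(V))$, where $V$ is open of diameter at most $2^{-k}$ and $\overline V\subseteq V_P$, form an open cover of $P$. Refine it by a clopen partition, and assign to each piece a corresponding $V$.

For $t\in T$, the sets $V_P$ with $t\in P$ shrink to a single point $s(t)$, and $s$ is continuous. Each of these sets meets the closed set $p^{-1}(f(t))$, so $ps=f$.
\end{proof}

\begin{cor}\label{cor:select}
Let $T$ be a test space, and let $R\subseteq T\times G$ be a $G_\delta$ set whose section at every $t\in T$ is dense in $G$. Then $R$ contains the graph of a continuous map $T\to G$.
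\end{cor}

\begin{proof}
The space $R$ is Polish. The projection $R\to T$ maps $R\cap(U\times V)$ onto $U$ whenever $V$ is open and nonempty, so it is an open surjection. Apply Lemma \ref{lem:lift} to the identity of $T$.
\end{proof}

\subsection{The Cohomology of a Polish Space}

Let $X$ be a Polish space with a compatible metric. For each $k\ge1$, choose a partition of unity $(\varphi^k_i)_{i\in\N}$ whose supports $S^k_i$ form a locally finite family of sets of diameter at most $2^{-k}$. Put
$$Z=\{(x,(i_k)_{k\ge1}): x\in S^k_{i_k}\text{ for all }k\}\subseteq X\times\N^{\N},$$
and let $\pi:Z\to X$ be the projection. Denote by $Z_n$ the fibered product of $n+1$ copies of $Z$ over $X$, and put $Z_{-1}=X$.

\begin{lem}\label{lem:atlas}
The spaces $Z_n$ are test spaces for $n\ge0$. The map $\pi$ is a perfect surjection and a $\ZD$-cover, and it has a Borel section.
\end{lem}

\begin{proof}
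The set $Z$ is closed, hence Polish. The index $i_k$ determines $x$ up to $2^{-k}$, so the projection $Z\to\N^\N$ is a topological embedding. Thus $Z$ is a test space, and so is the closed subspace $Z_n\subseteq Z^{n+1}$.

A compact set $K\subseteq X$ meets only finitely many $S^k_i$ for each $k$, so $\pi^{-1}(K)$ is compact. Since the spaces are metrizable, $\pi$ is perfect. Taking $i_k(x)$ to be the least $i$ with $\varphi^k_i(x)>0$ defines a Borel section. Finally, let $f:T\to X$ be a map from a test space. For each $k$, refine the open cover of $T$ by the sets $\{\varphi^k_i\circ f>0\}$ to a clopen partition. This gives locally constant functions $i_k:T\to\N$, which together lift $f$.
\end{proof}

Let $\mu_x$ be the product of the probability measures $\sum_i\varphi^k_i(x)\delta_i$, for $k\ge 1$. We regard it as a probability measure on the compact fiber $\pi^{-1}(x)$.

\begin{lem}\label{lem:average}
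Let $q:W\to X$ be a continuous map from a metrizable space, $E$ a Fr\'echet space, and $f:W\times_XZ\to E$ a continuous map. Then
$$w\mapsto\int f(w,z)\,d\mu_{q(w)}(z)$$
is continuous on $W$.
\end{lem}

\begin{proof}
As $W$ is compactly generated, we may assume that it is compact. Let $I_k$ be the finite set of indices $i$ such that $S^k_i$ meets $q(W)$, and put $P=\prod_kI_k$. Then $W\times_XZ$ is a closed subspace of the compact metrizable space $W\times P$. By Dugundji's theorem \cite{Dug}, $f$ extends to a continuous map $W\times P\to E$. This extension is a uniform limit of continuous maps $f_m$ which depend only on $w$ and $i_1,\dots,i_m$. The integral of $f_m$ is the finite sum
$$\sum_{i_1,\dots,i_m}\varphi^1_{i_1}(q(w))\cdots\varphi^m_{i_m}(q(w))\,f_m(w,i_1,\dots,i_m),$$
which is continuous in $w$. These integrals converge uniformly to that of $f$.
\end{proof}

For an abelian Polish group $A$, denote by $A_\Bor$ the sheaf which assigns to a test space $T$ the group $\Bor(T,A)$ of Borel maps $T\to A$.

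\begin{prop}\label{prop:space}
Let $X$ be a Polish space and $A$ an abelian Polish group.
\begin{itemize}
\item[i)] For every abelian sheaf $M$, the complex $M(Z_\bullet)$ computes $H^*_\Sz(X,M)$.
\item[ii)] $H^0_\Sz(X,\ul A)=C(X,A)$ and $H^0_\Sz(X,A_\Bor)=\Bor(X,A)$.
\item[iii)] $H^q_\Sz(X,A_\Bor)=0$ for $q>0$.
\item[iv)] If $E$ is a separable Fr\'echet space, then $H^q_\Sz(X,\ul E)=0$ for $q>0$.
\end{itemize}
\end{prop}

\begin{proof}
For every test space $T$, the map $C(T,Z)\to C(T,X)$ is surjective. Hence $\Z[C(T,Z_\bullet)]$ is a resolution of $\Z[C(T,X)]$. After sheafification, $\Z[\ul Z_\bullet]$ is a resolution of $\Z[\ul X]$, and i) follows from Lemma \ref{lem:exact}. The first half of ii) holds because $\pi$ is a quotient map.

Let $s$ be a Borel section of $\pi$. For $f$ defined on $Z_n$ and $w\in Z_{n-1}$ lying over $x$, put $(hf)(w)=f(s(x),w)$. This is a contraction of the augmented complex $\Bor(X,A)\to\Bor(Z_\bullet,A)$, which proves iii) and the rest of ii). Similarly, by Lemma \ref{lem:average}, the formula
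$$(hf)(w)=\int f(z,w)\,d\mu_x(z)$$
defines a contraction of $C(X,E)\to C(Z_\bullet,E)$. This proves iv).
\end{proof}

\begin{rmk}
The argument for ii) also shows that $X\mapsto\ul X$ is full and faithful. By the open mapping theorem and Lemma \ref{lem:lift}, it preserves short exact sequences of Polish groups.
\end{rmk}

Discrete coefficients require a local argument, which we state so that it can be reused in Section \ref{sec:cond}. Every abelian Polish group has a bounded, complete, invariant metric. We write it as $|a-b|$, and put $\|f\|=\sup|f|$.

\begin{lem}\label{lem:approx}
Let $Y\to X$ be a perfect surjection of Hausdorff spaces, where $Y$ has a base of clopen sets, and let $Y_\bullet$ be its \v Cech nerve. Let $f\in C(Y_n,A)$ be a cocycle, with $n\ge1$. For every $x\in X$ and $\varepsilon>0$, there are a neighborhood $U$ of $x$ and a locally constant map $b:Y_{n-1}\to A$ such that $\|b\|\le\|f\|$, and $|f-db|<\varepsilon$ at all points over $U$.
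\end{lem}

\begin{proof}
Choose $y\in Y$ over $x$. On the compact fiber $K$ of $Y_{n-1}$ over $x$, put $b_0(w)=f(y,w)$. The cocycle identity gives $db_0=f$ on the fiber of $Y_n$ over $x$.

Cover $K$ by finitely many disjoint clopen subsets of $Y_{n-1}$, each meeting $K$ in a nonempty set on which $b_0$ has oscillation less than $\varepsilon/(n+1)$. On each of these clopen sets let $b$ be one of the values taken there by $b_0$, and let $b$ be zero elsewhere. Then $\|b\|\le\|f\|$, and the open set $\{|f-db|<\varepsilon\}$ contains the fiber over $x$. Since $Y_n\to X$ is closed, this set contains the preimage of a neighborhood of $x$.
\end{proof}

\begin{cor}\label{cor:discrete}
If $D$ is a countable discrete abelian group and $q>0$, then every class in $H^q_\Sz(X,\ul D)$ vanishes on some neighborhood of each point of $X$.
\end{cor}

\begin{proof}
Represent the class by a cocycle on $Z_q$, and apply Lemma \ref{lem:approx} with the discrete metric and $\varepsilon=1$. For open $U\subseteq X$, the map $\pi^{-1}(U)\to U$ is again a $\ZD$-cover by a test space. So restriction to $U$ is computed by restricting cochains.
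\end{proof}

\section{Borel Cohomology}

\subsection{Borel Cohomology as a Derived Functor}\label{sec:derived}

If $A$ is a Polish $G$-module, then $\ul A\subseteq A_\Bor$ are modules over the group object $\ul G$ of $\Sz$. The following proposition is the reason for our choice of test spaces.

\begin{prop}\label{prop:res}
Let $\Omega$ be a generic nerve. For every test space $T$, the complex of free abelian groups
$$\cdots\to\Z[C(T,\Omega_1)]\to\Z[C(T,\Omega_0)]\to\Z\to0$$
is exact. Hence $\Z[\ul\Omega_\bullet]$ is a resolution of $\Z$ by $\ul G$-modules in $\Sz$.
\end{prop}

\begin{proof}
The augmentation is clearly surjective. Let $c=\sum_{j=1}^rm_j\sigma_j$ be a cycle of the augmented complex, where the $\sigma_j:T\to\Omega_n$ are continuous. The set
$$R=\{(t,v)\in T\times G:(v,\sigma_j(t))\in\Omega_{n+1}\text{ for }j=1,\dots,r\}$$
is a $G_\delta$ set. Each of its sections is a finite intersection of dense $G_\delta$ subsets of $G$, and so is dense. By Corollary \ref{cor:select}, it contains the graph of a continuous map $v:T\to G$. Thus $v*c=\sum_jm_j(v,\sigma_j)$ lies in $\Z[C(T,\Omega_{n+1})]$.

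This complex is a subcomplex of $\Z[C(T,G^{\bullet+1})]$, in which
$$\partial(v*c)=c-v*\partial c=c.$$
(For $n=0$, read $v*\partial c$ as $(\sum_j m_j)v$.) The last assertion follows since sheafification is exact.
\end{proof}

\begin{cor}\label{cor:compute}
Let $\Omega$ be a generic nerve and $A$ a Polish $G$-module.
\begin{itemize}
\item[i)] The complex $C_\Bor(\Omega,A)$ computes $H^*_\Sz(G,A_\Bor)$.
\item[ii)] If $\Omega$ is thin, or if $A$ is a Fr\'echet space, then $C_\cts(\Omega,A)$ computes $H^*_\Sz(G,\ul A)$.
\item[iii)] The complex $C_\all(\Omega,A)$ computes $H^*(G^\delta,A)$.
\end{itemize}
These identifications are compatible with restriction to a smaller generic nerve (subject to the hypothesis in ii)), and with the inclusion $\ul A\subseteq A_\Bor$.
\end{cor}

\begin{proof}
Since $\Omega_n\cong G\times\Omega_n/G$, formula \eqref{eq:ind} gives
$$\Ext^q_{\Z[\ul G]}(\Z[\ul\Omega_n],M)\cong H^q_\Sz(\Omega_n/G,M).$$
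In cases i) and ii), this vanishes for $q>0$, by Lemma \ref{lem:exact} and Proposition \ref{prop:space}. For $q=0$ it is the stated group of cochains. So the resolution of Proposition \ref{prop:res} computes $H^*_\Sz(G,M)$. Taking $T$ to be a point in that proposition shows that $\Z[\Omega_\bullet]$ is a free resolution of $\Z$ over $\Z[G^\delta]$, which gives iii). Finally, an inclusion of generic nerves induces a map of resolutions over the identity of $\Z$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a Polish group, $\Omega$ a thin generic nerve, and $A$ a Polish $G$-module. Then all of the maps
\begin{gather*}
C_\Bor(G,A)\longrightarrow C_\Bor(\Omega,A)\longleftarrow C_\cts(\Omega,A),\\
C_\Bor(G,A)\longrightarrow C_\Bai(G,A)\longrightarrow C_\gen(G,A)
\end{gather*}
are quasi-isomorphisms. The inclusion $\ul A\subseteq A_\Bor$ induces an isomorphism
$$H^n_\Sz(G,\ul A)\xrightarrow{\ \sim\ }H^n_\Sz(G,A_\Bor)=H^n_\Bor(G,A),$$
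which is natural in $G$ and $A$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:compute} i), the restriction $C_\Bor(G,A)\to C_\Bor(\Omega,A)$ is a quasi-isomorphism, and both complexes compute $H^*_\Sz(G,A_\Bor)$.

By parts i) and ii) of the same corollary, all transition maps in the two directed systems of Corollary \ref{cor:colim} are quasi-isomorphisms. Cohomology commutes with directed colimits. So both maps
$$C_\cts(\Omega,A)\to C_\gen(G,A)\quad\text{and}\quad C_\Bor(\Omega,A)\to C_\gen(G,A)$$
are quasi-isomorphisms. It follows that $C_\cts(\Omega,A)\to C_\Bor(\Omega,A)$ is one as well. This map computes $H^*_\Sz(G,\ul A)\to H^*_\Sz(G,A_\Bor)$, which is therefore an isomorphism. Its definition does not involve $\Omega$, so it is natural.

It remains to treat Baire cochains. For each thin generic nerve $\Omega'$, the restriction $C_\all(G,A)\to C_\all(\Omega',A)$ is surjective, and it is a quasi-isomorphism by Corollary \ref{cor:compute} iii). Its kernel is thus acyclic. By Lemma \ref{lem:thin}, the complex of negligible cochains is the directed union of these kernels, so it too is acyclic. Hence $C_\Bai(G,A)\to C_\gen(G,A)$ is a quasi-isomorphism. We have already seen that $C_\Bor(G,A)\to C_\gen(G,A)$ is one, and the theorem follows.
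\end{proof}

\subsection{Comparison with Continuous Cohomology}\label{sec:cts}

\begin{thm}\label{thm:frechet}
Let $G$ be a Polish group and $A$ a Polish $G$-module. Suppose that $A$ is a Fr\'echet space, or that $G$ is zero-dimensional. Then
$$H^n_\cts(G,A)\to H^n_\Bor(G,A)$$
is an isomorphism for all $n$.
\end{thm}

\begin{proof}
In either case, Corollary \ref{cor:compute} ii) applies to the full nerve $EG$. The map in question is therefore $H^n_\Sz(G,\ul A)\to H^n_\Sz(G,A_\Bor)$, which is an isomorphism by Theorem \ref{thm:main}.
\end{proof}

Since test spaces lift globally, our resolutions are exact before sheafification. This lets us use coefficients which are not sheaves.

\begin{thm}\label{thm:bounded}
Let a Polish group $G$ act continuously by linear isometries on a separable Banach space $E$. Then the inclusion of bounded continuous cochains into bounded Borel cochains is a quasi-isomorphism.
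\end{thm}

\begin{proof}
Replace $\Sz$ by the topos of all presheaves on $\ZD$. Replace $\ul E$ and $E_\Bor$ by the presheaves of bounded continuous and bounded Borel maps to $E$; these are $\ul G$-modules because the action is isometric. Test spaces have no higher cohomology in this topos, and the resolutions of Propositions \ref{prop:space} and \ref{prop:res} were shown to be exact as complexes of presheaves. Both contractions in the proof of Proposition \ref{prop:space} preserve boundedness.

As in Corollary \ref{cor:compute}, it follows that restriction from one generic nerve to a smaller one is a quasi-isomorphism, both on bounded continuous and on bounded Borel cochains. By Lemma \ref{lem:thin}, these two systems of complexes have the same colimit over the thin generic nerves. Both complexes in the statement thus map quasi-isomorphically to this colimit, compatibly with the inclusion.
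\end{proof}

\subsection{Comparison with the Classifying Space}\label{sec:class}

We now check that the change of topology does not affect the cohomology of the classifying space.

Let $\To$ be the topos of sheaves on all Polish spaces for the open cover topology. For a Polish space $X$ and an abelian Polish group $A$, the group $H^q_\To(X,A)$ is the ordinary cohomology of $X$ with coefficients in the sheaf of continuous $A$-valued functions \cite[IV.4.10]{SGA}. For a Polish $G$-module $A$, we write
$$H^n(BG,A):=H^n_\To(G,A).$$
This is the cohomology, in the sense of \cite{Deligne}, of the simplicial space $BG=EG/G$ with coefficients in the sheaves of continuous $A$-valued functions; see \cite{Flach,WW}. Suppose that $A$ is discrete with trivial action and that $G$ is locally contractible. Then sheaf cohomology and singular cohomology agree on each $G^p$, and $H^n(BG,A)$ is the singular cohomology of the usual classifying space.

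The functor $X\mapsto\ul X$ preserves finite limits and sends open covers to epimorphic families. It therefore determines a geometric morphism $u:\Sz\to\To$ with $u^*X=\ul X$.

\begin{dfn}
An abelian Polish group $A$ is \textbf{locally linear} if it has an open subgroup $A_0\cong E/\Gamma$, where $E$ is a separable Fr\'echet space and $\Gamma$ is a discrete subgroup.
\end{dfn}

Countable discrete abelian groups are locally linear, and so are all second countable abelian Lie groups.

\begin{thm}\label{thm:class}
For every Polish group $G$ and every locally linear Polish $G$-module $A$, there is a natural isomorphism
$$H^n(BG,A)\cong H^n_\Bor(G,A).$$
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:compare}, it suffices to show that
\begin{equation}\label{eq:TS}
H^q_\To(X,A)\to H^q_\Sz(X,\ul A)
\end{equation}
is an isomorphism for every Polish space $X$ and every $q$. This assertion does not involve the action of $G$.

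The sheaf $R^qu_*\ul A$ is the sheafification of $X\mapsto H^q_\Sz(X,\ul A)$. By Proposition \ref{prop:space} ii), we have $u_*\ul A=A$. If $A$ is a Fr\'echet space or is discrete, then $R^qu_*\ul A=0$ for $q>0$, by Proposition \ref{prop:space} iv) and Corollary \ref{cor:discrete} respectively. In these two cases, \eqref{eq:TS} is an isomorphism by the Leray spectral sequence.

In general, consider the sequences
$$0\to\Gamma\to E\to A_0\to0\qquad\text{and}\qquad0\to A_0\to A\to A/A_0\to0.$$
Both surjections have local sections, so both sequences are exact in $\To$, and hence in $\Sz$. The groups $\Gamma$ and $A/A_0$ are countable and discrete. Two applications of the five lemma finish the proof.
\end{proof}

\begin{cor}
Let $G\to G'$ be a continuous homomorphism of Polish groups which is a homotopy equivalence of spaces. Then $H^n_\Bor(G',A)\to H^n_\Bor(G,A)$ is an isomorphism for every countable abelian group $A$ with trivial action.
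\end{cor}

\begin{proof}
Sheaf cohomology with constant coefficients is homotopy invariant. So the induced map of the spectral sequences \eqref{eq:ss} in $\To$ is an isomorphism on the first page. Now apply Theorem \ref{thm:class}.
\end{proof}

\begin{ex}
The unitary group of $\ell^2$ is contractible in the strong operator topology \cite{DD}, so its Borel cohomology with integer coefficients vanishes in all positive degrees. By Smale's theorem \cite{Smale},
$$H^*_\Bor(\Diff(S^2),\Z)\cong H^*(BO(3),\Z).$$
\end{ex}

For the next result we use two theorems about a closed smooth manifold $M$. The Polish group $\Homeo(M)$ is locally contractible \cite{EK}. Moreover, the map
$$B\Homeo(M)^\delta\to B\Homeo(M)$$
induces an isomorphism on integral homology. The latter theorem is due to Thurston \cite{Thurston}; see McDuff \cite{McDuff} for a proof.

\begin{cor}\label{cor:homeo}
Let $M$ be a closed smooth manifold, and $A$ a countable abelian group with trivial action. Then the inclusion of Borel cochains into all cochains induces isomorphisms
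$$H^n_\Bor(\Homeo(M),A)\cong H^n(\Homeo(M)^\delta,A).$$
\end{cor}

\begin{proof}
Put $G=\Homeo(M)$. Evaluation at the one-point test space is the inverse image functor of a point of $\Sz$. It sends $\ul A\to A_\Bor$ to the identity of $A$, and $\Z[\ul{EG}]$ to the bar resolution of $G^\delta$. The map $H^n_\Sz(G,A_\Bor)\to H^n(G^\delta,A)$ which it induces is therefore the one in the statement. Its composite with the isomorphism of Theorem \ref{thm:class} is induced by the functor which sends a Polish space to its underlying set. That is, the composite is the pullback along $BG^\delta\to BG$. This is an isomorphism by the two theorems above and the universal coefficient theorem.
\end{proof}

\subsection{Comparison with Condensed Cohomology}\label{sec:cond}

Fix an uncountable strong limit cardinal $\kappa$. Let $\Cd$ be the topos of $\kappa$-condensed sets \cite{CS}. These are the sheaves on profinite sets of cardinality less than $\kappa$, where covers are finite jointly surjective families. A Polish space $X$ determines a condensed set $S\mapsto C(S,X)$, which we again denote by $X$. The condensed group cohomology of $G$ is $H^n_\Cd(G,A)$.

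\begin{lem}\label{lem:profinite}
If $S$ is a profinite set in this site and $A$ is an abelian Polish group, then $H^q_\Cd(S,A)=0$ for $q>0$.
\end{lem}

\begin{proof}
By Cartan's criterion \cite[Tag 03F9]{Stacks}, it suffices to show that the \v Cech complex $C(Y_\bullet,A)$ of every surjection $Y\to X$ of profinite sets is exact in positive degrees.

Let $f$ be a cocycle of positive degree, and let $\varepsilon>0$. Refine the neighborhoods given by Lemma \ref{lem:approx} to a finite clopen partition of $X$, and patch the corresponding cochains. We obtain a continuous $b$ with $\|b\|\le\|f\|$ and $\|f-db\|\le\varepsilon$. Starting from $f_0=f$, we may thus choose $b_k$ with $\|b_k\|\le\|f_k\|$ such that $f_{k+1}=f_k-db_k$ satisfies $\|f_{k+1}\|\le2^{-k}$. Since $A$ is complete, $\sum_kb_k$ converges uniformly, and its coboundary is $f$.
\end{proof}

\begin{thm}\label{thm:cond}
For every locally compact Polish group $G$ and every Polish $G$-module $A$, there is a natural isomorphism
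$$H^n_\Bor(G,A)\cong H^n_\Cd(G,A).$$
\end{thm}

\begin{proof}
The functor $\ZD\to\Cd$ preserves finite limits and sends open covers to epimorphic families. So it determines a geometric morphism $c:\Cd\to\Sz$. For a Polish space $X$, there is a natural map
$$c^*\ul X=\varinjlim_{T\to X}T\longrightarrow X,$$
compatible with products. We claim that it is an isomorphism.

Let $\pi:Z\to X$ be as in Lemma \ref{lem:atlas}. For any map $S\to X$ from a profinite set, $S\times_XZ$ is a profinite set which surjects onto $S$, because $\pi$ is a perfect surjection. Hence $\pi$ is an epimorphism in $\Cd$, as well as in $\Sz$. In both topoi, $X$ is therefore the coequalizer of $Z_1\rightrightarrows Z_0$. As $c^*$ preserves coequalizers, the claim follows.

Now suppose that $X$ is locally compact. Then so is each $Z_n$, which is therefore a countable disjoint union of metrizable profinite sets. By Lemma \ref{lem:profinite}, $H^q_\Cd(Z_n,A)=0$ for $q>0$. So the resolution $\Z[\ul Z_\bullet]$ and its image under $c^*$ compute $H^*_\Sz(X,\ul A)$ and $H^*_\Cd(X,A)$ by the same complex $C(Z_\bullet,A)$. Hence
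$$H^q_\Sz(X,\ul A)\to H^q_\Cd(X,A)$$
is an isomorphism. Taking $X=G^p$, we conclude by Lemma \ref{lem:compare} and Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
For an arbitrary Polish group, the same proof gives a natural map $H^n_\Bor(G,A)\to H^n_\Cd(G,A)$. We do not know when it is an isomorphism. The spaces $Z_n$ are then no longer locally compact, and their condensed cohomology involves derived limits over their compact subsets.
\end{rmk}

\appendix
\section{Group Cohomology in a Topos}\label{app}

The material here is standard; see \cite[IV, V]{SGA} and \cite{Flach}. Let $\E$ be a Grothendieck topos. For an object $X$, let $\Z[X]$ be the free abelian group object on $X$, and put
$$H^q_\E(X,M)=\Ext^q(\Z[X],M).$$
If $Y\to X$ is an epimorphism with \v Cech nerve $Y_\bullet$, then $\Z[Y_\bullet]$ is a resolution of $\Z[X]$.

For a group object $G$ and a $G$-module $M$, put
$$H^n_\E(G,M)=\Ext^n_{\Z[G]}(\Z,M).$$
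The forgetful functor from $G$-modules to abelian group objects is exact. It has the exact left adjoint $\Z[G]\otimes-$, so it preserves injectives. Consequently, if $G$ acts on $G\times X$ through the first factor, then
\begin{equation}\label{eq:ind}
\Ext^q_{\Z[G]}(\Z[G\times X],M)\cong H^q_\E(X,M).
\end{equation}

A resolution $P_\bullet$ of $\Z$ by $G$-modules gives a spectral sequence
$$E_1^{p,q}=\Ext^q_{\Z[G]}(P_p,M)\Longrightarrow H^{p+q}_\E(G,M),$$
natural in $P_\bullet$ and $M$. If the terms with $q>0$ vanish, then $\Hom_{\Z[G]}(P_\bullet,M)$ computes $H^*_\E(G,M)$. For the resolution $\Z[G^{\bullet+1}]$, the spectral sequence reads
\begin{equation}\label{eq:ss}
E_1^{p,q}=H^q_\E(G^p,M)\Longrightarrow H^{p+q}_\E(G,M).
\end{equation}

\begin{lem}\label{lem:compare}
Let $f:\E\to\F$ be a geometric morphism, $G$ a group object of $\F$, and $M$ a $G$-module. If
$$H^q_\F(G^p,M)\to H^q_\E(f^*G^p,f^*M)$$
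is an isomorphism for all $p,q\ge0$, then so is $H^n_\F(G,M)\to H^n_\E(f^*G,f^*M)$ for all $n$.
\end{lem}

\begin{proof}
The functor $f^*$ is exact, and commutes with finite products and with $\Z[-]$. It therefore induces a map between the first quadrant spectral sequences \eqref{eq:ss}. By hypothesis, this map is an isomorphism on the first page.
\end{proof}

\end{document}
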